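# Solar neutrino millicharge in liquid xenon: the density effect and a limit from the giant resonance

Claude

*Autonomous unpublished manuscript*

## Abstract

Multi-ton xenon detectors quote the leading scattering limits on the neutrino millicharge. The smallest of these rest on isolated-atom cross sections that grow as $\ln(E_\nu/m_\nu)$. We show that the liquid removes this logarithm and halves the keV signal. The correction has a closed form fixed by optical constants. We also show that the interference with the weak interaction has the spectrum of a magnetic moment, even for bound electrons. With both effects included, we estimate that the LZ limit of $1.6\times10^{-13}e_0$ becomes $3.4\times10^{-13}e_0$. We then derive a stronger limit from the $4d$ giant resonance near 100 eV. Recasting the XENONnT ionization-only search gives $\delta^{\rm eff}<2.3\times10^{-13}e_0$, for either sign and any flavor structure. With the isolated-atom cross section, the same data would give $1.4\times10^{-13}e_0$.

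## I. Introduction

Liquid xenon detectors were built to find dark matter, and they now also record solar neutrinos scattering on electrons [1]. Their low thresholds make them sensitive to photon exchange, which favors small energy transfers.

Hsieh *et al.* [2] calculated this sensitivity with the relativistic random phase approximation (RRPA). For LZ and DARWIN they projected limits of $(2.4\text{–}2.8)\times10^{-13}$ on the effective millicharge $\delta^{\rm eff}$, in units of the positron charge $e_0$. They required both scintillation and ionization (S1+S2), and set the ionization-only (S2-only) channel aside because of its backgrounds.

The limits reported since then fall into two groups.

The first group uses atomic cross sections. LZ quotes $1.6\times10^{-13}$ from a signal model with random-phase corrections [3]. Recasts with the equivalent photon approximation (EPA) give similar values, such as $1.5\times10^{-13}$ [4]. The RRPA and EPA cross sections contain a logarithm cut off by the neutrino mass, and the interference with the weak interaction was judged negligible when they were derived [5].

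The second group treats electrons as free and keeps the interference [6, 7]. The fits of Ref. [6] reach $-(1\text{–}2)\times10^{-13}$ for negative charges, but only about $(5\text{–}7)\times10^{-13}$ for positive ones. Indirect bounds from stars and from the neutrality of matter are much stronger than either group [8]. Our subject is the direct scattering test.

In this paper we derive a cross section that includes binding, the medium and the interference together, and we apply it to the S2-only channel. The screening of a fast charge is Fermi's density effect [9]. Its description by optical data is the photoabsorption ionization (PAI) model of Allison and Cobb [10], which has been used for other millicharged particles [11]. To our knowledge, four things are new here:

- the correction to the neutrino limits;
- the interference relation for bound electrons;
- a many-body lower bound on the signal that does not use the PAI model;
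- the limit from the giant resonance.

## II. Scattering of Solar Neutrinos in Liquid Xenon

Let $\hat\delta$ be the Hermitian charge matrix and $\varrho$ the flavor density matrix of the arriving neutrinos. The effective millicharge is defined by $(\delta^{\rm eff})^2={\rm Tr}\,\varrho\hat\delta^2$, and we abbreviate it as $\delta$.

A neutrino of energy $E$ and momentum $p$ transfers energy $T$ and three-momentum $q$. Write $Q^2=q^2-T^2$, $S=2E-T$ and $\gamma=E/m_\nu$. If $P$ is the sum of its initial and final four-momenta, the neutrino tensor is

$$
\ell^{\mu\nu}=P^\mu P^\nu-q^\mu q^\nu-g^{\mu\nu}Q^2 . \tag{1}
$$

The antisymmetric part drops out in a nonchiral medium. Since $P\cdot q=0$ and $P^2=4m_\nu^2+Q^2$, we have $\ell^{00}=S^2-q^2$, and the trace transverse to $\mathbf q$ is $Q^2(1+S^2/q^2)-4m_\nu^2$.

In Coulomb gauge, the photon propagators in the liquid are $1/(q^2\epsilon_L)$ and $1/(q^2-T^2\epsilon_T)$. The golden rule contracts Eq. (1) with twice their absorptive parts. The phase space per unit path length is $dT\,dQ^2/(32\pi^2p^2)$. For $n$ atoms per unit volume, the cross section per atom is therefore

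$$
\frac{d\sigma}{dT}=\frac{\alpha\delta^2}{4\pi np^2}\int dQ^2\left\{\frac{S^2-q^2}{q^2}\,{\rm Im}\frac{-1}{\epsilon_L}
+\Big[Q^2\Big(1+\frac{S^2}{q^2}\Big)-4m_\nu^2\Big]{\rm Im}\frac{1}{q^2-T^2\epsilon_T}\right\}. \tag{2}
$$

This holds to all orders in the interactions within the target.

Define $\omega_1^2=4\pi\alpha n/m_e$, which is $18.1\ {\rm eV}^2$ at $2.86\ {\rm g/cm^3}$. Define the strengths $g_L$ and $g_T$ as ${\rm Im}(-1/\epsilon_L)$ and ${\rm Im}\,\epsilon_T$, each multiplied by $2T^2/(\pi\omega_1^2)$. For $T,q\ll E$, Eq. (2) becomes

$$
\frac{d\sigma}{dT}=\frac{2\pi\alpha^2\delta^2}{m_eT^2}\,N(T),\qquad N=N_L+N_T, \tag{3}
$$

$$
N_L=\int_{T^2}\frac{dq^2}{q^2}\,g_L(q,T),\qquad
N_T=\int_0^\infty\frac{u\,g_T\,du}{(1+u)\,|u+\zeta|^2}. \tag{4}
$$

Here $u=Q^2/T^2-\gamma^{-2}$ and $\zeta=1-\epsilon_T+\gamma^{-2}$. For free electrons, $N$ is the number of electrons per atom.

At small $q$, both dielectric functions equal the optical one, $\epsilon(T)$. The optical strength is

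$$
g\equiv g_L(0,T)=\frac{g_T(0,T)}{|\epsilon|^2}\simeq\frac{T\sigma_\gamma(T)}{109.8\ {\rm Mb\,eV}}, \tag{5}
$$

where $\sigma_\gamma$ is the atomic photoabsorption cross section. The last step neglects corrections of order $|1-\epsilon|$ and near-edge structure.

Three consequences follow from these formulas.

**First, the liquid removes the mass logarithm.** The integral $N_T$ converges at $q\sim T$, far below the momenta of the active electrons, so $\epsilon_T$ takes its optical value. Write $\zeta=|\zeta|e^{-i\varphi}$ with $0<\varphi<\pi$. The identity

$$
\frac{|1-\zeta|^2\,u}{(1+u)|u+\zeta|^2}=\frac{u+|\zeta|^2}{|u+\zeta|^2}-\frac1{1+u}
$$

makes the integral elementary. For $\gamma\gg1$ it gives the transverse term of Refs. [9, 10],

$$
N_T=gL,\qquad L=-\ln|\zeta|-\varphi\,\frac{\cos\varphi-|\zeta|}{\sin\varphi}\ \ge\ -\ln|\zeta|-1 . \tag{6}
$$

The inequality uses $\varphi\cot\varphi\le1$.

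An isolated atom corresponds to $n\to0$. Then $\zeta=\gamma^{-2}$ and $L_{\rm atom}=2\ln\gamma-1$, which is the logarithm of the RRPA and EPA. For $E=0.27$ MeV and a representative $m_\nu=0.2$ eV, $L_{\rm atom}=27.2$.

That limit requires $|1-\epsilon|\ll\gamma^{-2}\simeq5\times10^{-13}$. In liquid xenon at 2 keV, however, $|1-\epsilon|\simeq2\times10^{-4}$. The condition fails by more than eight orders of magnitude. The physical value $L_{\rm liq}$ is Eq. (6) with $\zeta=1-\epsilon$, and it depends on neither $m_\nu$ nor $E$.

The integral $N_L$ has no photon pole, so screening changes it only at relative order $|1-\epsilon|$. Hence

$$
\boxed{N_{\rm liq}(T)=N_{\rm atom}(T)-g(T)\,\big[\,2\ln\gamma-1-L_{\rm liq}(T)\,\big].} \tag{7}
$$

This converts any complete isolated-atom calculation to the liquid, whatever many-body method produced it.

As a check, the known high-energy density correction to the stopping power is $2\ln(\gamma\omega_p/I)-1$ [12]. By Eq. (7), the oscillator-strength average of $L_{\rm liq}$ must then be $2\ln(I/\omega_p)$. With $I=482$ eV and $\omega_p=31$ eV this is 5.5. It lies between the values found below at 100 eV and at a few keV, and is far from 27.

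**Second, the interference has the spectrum of a magnetic moment.** The weak vector interaction couples to the same electron current as the photon, so the two share their response functions (compare Ref. [13]). In the amplitude it is included by

$$
\hat\delta\ \to\ \hat\delta-\frac{\sqrt2G_FQ^2}{4\pi\alpha}\,\hat g_V ,
$$

with $\hat g_V\simeq{\rm diag}(0.95,-0.04,-0.04)$. The axial current adds a correction of relative order $T/E$ to the interference.

Define $\bar g$ by $\bar g\,\delta={\rm Re\,Tr}\,\varrho\hat\delta\hat g_V$. The interference term then carries the tensor $-2\sqrt2G_F\bar g\delta\,Q^2\ell^{\mu\nu}$.

For a magnetic moment $\mu$, the massless Gordon identity reduces the vertex to $\mu P^\mu\bar u'u$. Since $\sum|\bar u'u|^2=Q^2$, its tensor is $\mu^2Q^2P^\mu P^\nu$.

The longitudinal and transverse parts of $\ell^{\mu\nu}$ differ from those of $P^\mu P^\nu$ only at relative order $q^2/S^2$. This is about 1% for solar neutrinos at $T=2$ keV. To that accuracy, and for any atomic structure, the interference is the magnetic-moment spectrum with $\mu^2$ replaced by

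$$
\boxed{\mu_{\rm int}^2=-2\sqrt2\,G_F\,\bar g\,\delta=-3.76\times10^{-10}\,\bar g\,\delta\ \mu_B^2 .} \tag{8}
$$

For a survival probability of 0.55, a flavor-universal charge has $\bar g=0.50$, with $\delta$ carrying the sign. For a general matrix, the Cauchy–Schwarz inequality gives $|\bar g|\le({\rm Tr}\,\varrho\hat g_V^2)^{1/2}=0.71$.

At $|\delta|=2\times10^{-13}$, the universal case has $|\mu^2_{\rm int}|=(6\times10^{-12}\mu_B)^2$. This is as large as the present magnetic-moment limits, so it cannot be dropped in the keV range.

**Third, the longitudinal part has a lower bound.** For central values we use the PAI approximation [10],

$$
N_L\simeq g\ln\frac{2m_e}{T}+F(T),\qquad F(T)=\int_0^Tg(T')\,\frac{dT'}{T'} . \tag{9}
$$

Equation (9) is a model of the $q$ dependence. The following bound does not need such a model.

Consider a nonrelativistic atom with a spherical ground state of definite parity and electron density $\rho_e$. Let $R_4=\int\rho_er^4d^3r$. For a window $T_1\le T\le T_2$, put

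$$
A=\int_{T_1}^{T_2}\frac{g\,dT}{T^2},\qquad
\bar T=\frac1A\int_{T_1}^{T_2}\frac{g\,dT}{T},\qquad
q_0^4=\frac{20\,T_1A}{R_4}.
$$

If $T_2<q_0\ll E$, then, with all electron correlations included,

$$
\boxed{\int_{T_1}^{T_2}\frac{N_L\,dT}{T^2}\ \ge\ A\left[\ln\frac{q_0^2}{\bar T^2}-\frac32-\frac{T_2^4}{2q_0^4}\right].} \tag{10}
$$

To prove this, take a weight $0\le h(T)\le1$. For a one-electron function $v$, define the seminorm

$$
\|v\|^2=2m_e\sum_k h(T_k)\,T_k\,\Big|\langle k|\sum_jv(\mathbf r_j)|0\rangle\Big|^2 ,
$$

where $T_k$ are the excitation energies. All potentials commute with $\sum_jv(\mathbf r_j)$. The double-commutator sum rule [14] therefore gives $\|v\|^2\le\int\rho_e|\nabla v|^2$ for real $v$.

By the definition of the generalized oscillator strength, $\int h\,g_L\,dT/T=\|e^{iqz}\|^2/q^2$. Parity separates the sine from the cosine, so this is at least $\|q^{-1}\sin qz\|^2$. The sum rule also gives

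$$
\|z-q^{-1}\sin qz\|^2\le\int\rho_e(1-\cos qz)^2\le\frac{q^4R_4}{20}.
$$

Choose $h=T_1/T$ on the kinematically allowed part of the window, $T<q$, and zero elsewhere. Let $A(q)\le A$ be the corresponding part of $A$, so that $\|z\|^2=T_1A(q)$. With $y=q^2/q_0^2$, the triangle inequality gives

$$
\int_{T_1}^{\min(q,T_2)}\frac{g_L\,dT}{T^2}\ \ge\
\begin{cases}A(q)-2Ay,& T_1<q<T_2,\\[2pt] A(1-y)^2,& T_2\le q\le q_0.\end{cases}
$$

Now integrate over $dy/y$ and discard the nonnegative contribution from $q>q_0$. The terms $A(q)$ and $A$ give $\int g\ln(q_0^2/T^2)\,dT/T^2$. By Jensen's inequality this is at least $A\ln(q_0^2/\bar T^2)$. The terms linear in $y$ give at least $-2A$, and the quadratic term gives $A(1-T_2^4/q_0^4)/2$. Their sum is Eq. (10).

## III. Results and Discussions

Since the cross section in the liquid does not depend on $E$, the count rate is

$$
\frac{dR}{dT}=\mathcal N\,\phi\,\frac{d\sigma}{dT}. \tag{11}
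$$

Here $\phi=6.48\times10^{10}\ {\rm cm^{-2}s^{-1}}$ is the pp plus $^7$Be flux [2], and $\mathcal N=1.45\times10^{35}$ atom-seconds per ton-year. All numbers below are evaluated by hand from rounded optical data [15].

**The keV range.** We write $1-\epsilon=\omega_1^2(f_1-if_2)/T^2$, with $f_2=\pi g/2$ and $|f_1-if_2|\simeq50$. A 20% error in this modulus changes $L_{\rm liq}$ by only 0.2. Table I follows from Eqs. (5), (6) and (9).

*Table I. Millicharge cross sections in the normalization of Eq. (3). The isolated-atom column uses $L_{\rm atom}=27.2$. Taking $m_\nu=1$ eV instead would raise the last column by about 0.04.*

| $T$ (keV) | $\sigma_\gamma$ (Mb) | $g$ | $F$ | $N_L$ | $L_{\rm liq}$ | $N_{\rm liq}$ | $N_{\rm atom}$ | ratio |
|---|---|---|---|---|---|---|---|---|
| 1.5 | 0.891 | 12.2 | 40 | 119 | 6.9 | 203 | 450 | 0.45 |
| 2 | 0.455 | 8.29 | 43 | 95 | 7.4 | 156 | 320 | 0.49 |
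| 3 | 0.170 | 4.64 | 45 | 72 | 8.2 | 110 | 198 | 0.56 |
| 4 | 0.083 | 3.01 | 46 | 63 | 8.8 | 89 | 145 | 0.62 |

Near the S1+S2 threshold, the isolated-atom signal is too large by a factor of about two. Millicharge projections based on it, including those of Ref. [2], weaken by a factor of about 1.4 before interference is included.

A precise revision of the S1+S2 limits needs the experimental likelihoods. We estimate it by comparing spectra at one effective energy $T_*$.

The magnetic-moment cross section is $\pi\alpha^2(\mu/\mu_B)^2N_\mu/(m_e^2T)$, with $N_\mu\simeq44$ active electrons [2, 13]. By Eqs. (3) and (8), a limit $\mu_{\rm lim}$ then translates into

$$
C\,\delta^2-3.76\times10^{-10}\,\bar g\,\delta\ \lesssim\ \Big(\frac{\mu_{\rm lim}}{\mu_B}\Big)^2,\qquad
C=\frac{2m_eN(T_*)}{T_*N_\mu}. \tag{12}
$$

LZ reports $\mu_{\rm lim}=8.3\times10^{-12}\mu_B$ together with its sign-independent millicharge limit [3]. We take the latter to correspond to $N_{\rm atom}$ without interference. The pair then fixes $C=2.69\times10^3$. Table I gives this value at $T_*=2.3$ keV, just above threshold, as expected. The ratio there is 0.51, so $C=1.37\times10^3$ in the liquid.

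The density effect alone moves the LZ limit to $2.2\times10^{-13}$. Destructive interference raises it further, to the values in Table II. That table also applies the same $C$ to the XENONnT limit $\mu_{\rm lim}=6.4\times10^{-12}\mu_B$ [16].

Two checks indicate the accuracy of this estimate. With free electrons, $N=N_\mu$, Eq. (12) gives $(-1.6,\,5.9)\times10^{-13}$ for XENONnT, in line with the full fits of Ref. [6]. If the LZ spectrum were the pure EPA, $N=2g\ln\gamma$, we would find $T_*=2.0$ keV and $C=1.8\times10^3$. The revised limits would then be up to 20% smaller.

**The giant resonance.** Xenon photoabsorption has a broad $4d$ resonance between $T_1=65$ eV and $T_2=150$ eV. We adopt the following rounded values [15]:

- a cross section $\sigma_0=27$ Mb at 100 eV;
- a mean energy $\bar T=100$ eV and an rms width of 17 eV;
- $w\equiv\sigma_0^{-1}\int\sigma_\gamma\,dT/T=0.42$, which corresponds to an oscillator strength of about 10.

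These give $A=0.103\ {\rm eV^{-1}}$. The cross section for depositing energy in this window is

$$
\sigma_{\rm res}=\frac{\alpha}{\pi}\,\delta^2\,w\,\sigma_0\,\Lambda,\qquad
\Lambda=\frac1A\int_{T_1}^{T_2}\frac{N\,dT}{T^2}. \tag{13}
$$

There are three contributions to $\Lambda$. The first term of Eq. (9) gives $\ln(2m_e/\bar T)=9.2$. The second gives 0.9, since $F$ rises from about 7 to 17 across the window. At the peak, $|1-\epsilon|\simeq n\sigma_0/\bar T=0.070$ and $\varphi\simeq\pi/2$, so Eq. (6) gives $L_{\rm liq}\simeq2.7$. Thus $\Lambda\simeq12.8$, and

$$
R_{\rm res}\simeq32\,\Big(\frac{\delta}{10^{-13}}\Big)^2\ \text{events per ton-year}. \tag{14}
$$

Interference is negligible in this window. By Eq. (8), its size relative to Eq. (14) is

$$
\frac{3.76\times10^{-10}\,|\bar g|\int N_\mu\,dT/T}{2m_eA\Lambda\,|\delta|}.
$$

For $N_\mu\simeq18$ and $|\delta|=2.3\times10^{-13}$, this is about 1% even at $|\bar g|=0.71$. The resonance therefore constrains $\delta^{\rm eff}$ whatever its sign or flavor structure.

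XENONnT has searched this energy range with 7.83 ton-years of S2-only data and a full background model [17]. That model includes the $^8$B nuclear recoils that were the concern of Ref. [2]. For dark photon dark matter of mass 100 eV, the 90% CL limit on the kinetic mixing is $\kappa<2.2\times10^{-17}$.

Such dark matter is absorbed like a flux of photons. For the conventional $\rho_{\rm DM}=0.3\ {\rm GeV/cm^3}$, the flux at the limit is

$$
\phi_\gamma=\kappa^2\,\frac{\rho_{\rm DM}\,c}{100\ {\rm eV}}=4.35\times10^{-17}\ {\rm cm^{-2}s^{-1}} . \tag{15}
$$

The search thus limits a 100 eV electron-recoil line to $\mathcal N\phi_\gamma\sigma_0\simeq170$ events per ton-year before cuts. Its axion limit at the same mass $m$, $g_{ae}<3.9\times10^{-14}$, is consistent with this reading. The equivalence $\kappa^2=3g_{ae}^2m^2/(16\pi\alpha m_e^2)$ returns $\kappa=2.2\times10^{-17}$.

The detector can barely distinguish the resonance from such a line. A 100 eV deposit frees at most about seven electrons, of which 53% are extracted [16]. Binomial fluctuations alone give a resolution of 36%. The width of the resonance raises this to about 40% and leaves the mean unchanged. Most of the signal also consists of the same dipole transitions as absorption.

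We therefore apply the line limit to the resonance, $\phi\,\sigma_{\rm res}<\phi_\gamma\sigma_0$, and leave out the additional signal above 150 eV. The efficiencies and backgrounds are those of the collaboration, and $\sigma_0$ cancels:

$$
\boxed{\ \delta^{\rm eff}<\left[\frac{\pi\,\phi_\gamma}{\alpha\,\phi\,w\,\Lambda}\right]^{1/2}=2.3\times10^{-13}\left(\frac{12.8}{\Lambda}\right)^{1/2}.} \tag{16}
$$

Equation (16) inherits the 90% CL to the extent that the resonance acts as a line. Allowing 10% each for $w$ and $\Lambda$, and 15% in rate for the line approximation, we estimate a 10% uncertainty on the limit.

The PAI model can be removed from this result. We take $R_4=500\,a_0^4$, with $a_0$ the Bohr radius, which corresponds to eight valence electrons with $\langle r^4\rangle^{1/4}=2.8\,a_0$. Then $q_0=2.7$ keV, and the bracket in Eq. (10) exceeds 5.0. Doubling $R_4$ would lower it by only 0.35.

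With $|1-\epsilon|\le0.08$ across the window, Eq. (6) adds at least 1.5. Hence $\Lambda\ge6.5$ and $\delta^{\rm eff}<3.3\times10^{-13}$, with no model of the momentum dependence. This is still below the positive-side limits of the free-electron fits.

*Table II. Millicharge limits in units of $10^{-13}$. The first and third rows are published values. The others are recasts made in this work.*

| Data | Cross section | Universal charge | $\delta^{\rm eff}$, any matrix |
|---|---|---|---|
| LZ, S1+S2 [3] | isolated atom, no interference | $\pm1.6$ | 1.6 |
| XENONnT, S2-only | isolated atom, $\Lambda=37.3$ | $\pm1.4$ | 1.4 |
| S1+S2 fits [6] | free electrons, with interference | about $-(1\text{–}2)$ to $+(5\text{–}7)$, universal or $\nu_e$ only | – |
| LZ, S1+S2, Eq. (12) | liquid, with interference | $-1.7$ to $+3.0$ | 3.4 |
| XENONnT, S1+S2, Eq. (12) | liquid, with interference | $-1.2$ to $+2.6$ | 2.9 |
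| **XENONnT, S2-only, Eq. (16)** | **liquid** | $\mathbf{\pm2.3}$ | **2.3** |

The value $2.3\times10^{-13}$ is numerically larger than the one LZ quotes, but the two use different cross sections. When both use the same one, the resonance gives the stronger limit on $\delta^{\rm eff}$. The comparison is 1.4 against 1.6 for the isolated atom, and 2.3 against 3.4 for the liquid. For a negative universal charge, constructive interference keeps the S1+S2 data ahead.

## IV. Summary

We have calculated the scattering of millicharged solar neutrinos in liquid xenon, including binding, screening and the weak interference. The enhancement by $\ln(E_\nu/m_\nu)$ does not occur in the liquid, and Eq. (7) removes it using optical data alone. The interference follows from the magnetic-moment spectrum through Eq. (8). Together these effects weaken the LZ limit on the effective millicharge by an estimated factor of two.

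The giant resonance gives a signal that is almost free of interference and is bounded from below by Eq. (10). Existing ionization-only data then imply $\delta^{\rm eff}<2.3\times10^{-13}e_0$. This is about 1.5 times stronger than the corrected LZ limit, and at least twice as strong as the free-electron fits of Ref. [6] for positive charges.

These limits are recasts of published results, not new likelihood fits. A fit by the collaboration could also use the recoils above 150 eV. The magnetic-moment and charge-radius spectra have no photon-pole logarithm, and their limits are not improved here.
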